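\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{{\bf 1}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\env}{{\mathcal U}}
\newcommand{\db}[1]{(\!({#1})\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{theorem:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{$\Z$-graded intertwining operators and square-zero extensions
of vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

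\begin{document}
\maketitle

\begin{abstract}
For a vertex operator algebra $V$ and an $\N$-graded weak $V$-module $W$,
we give a short proof of Tanabe's formula, which describes spaces of
$\Z$-graded intertwining operators by means of the bimodule $A(W)$ over
the Zhu algebra. The operators are obtained as vertex operators of a
module over the square-zero extension $V\oplus W[T]$.
\end{abstract}

\section{Introduction}

Fix a vertex operator algebra $V$, with Zhu algebra $A(V)$.
This paper gives a short proof of the main theorem of \cite{T},
a fusion rule formula for $\N$-graded weak $V$-modules.

The formula goes back to Frenkel and Zhu \cite[Theorem 1.5.3]{FZ}, who
attach an $A(V)$-bimodule $A(W)$ to a $V$-module $W$ and use it to describe
intertwining operators. Li shows that an additional hypothesis is needed
when $V$ is not rational, and proves a corrected statement in
\cite[Theorem 2.11]{Li1}. In \cite{Li2} he gives a second proof, the
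simplest earlier one known to us. It rests on the regular representation
of \cite{Li3}: one constructs two commuting weak module structures on a
subspace of $W^{*}$, identifies their common top level with $A(W)^{*}$, and
relates homomorphisms into this space to intertwining operators. The last
step is carried out for modules on which $L(0)$ is semisimple (see
\cite{GY} for the difficulties with general weak modules).
Huang and Yang treat logarithmic intertwining operators in \cite{HY1}, and
Liu proves a variant of the formula by means of correlation functions in
\cite{Liu}.

Tanabe \cite{T} removes all assumptions on $L(0)$. His
{\it $\Z$-graded intertwining operators} are required to respect the
$\N$-gradings instead of having the $L(-1)$-derivative property.
To prove the formula for them he constructs $n$-point functions for every
$n$, bounds their poles, and shows that they define a map on a subspace of
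a tensor algebra modulo seven families of relations.

Our starting point is an elementary fact about an associative algebra $A$.
A bimodule map $B\rightarrow\Hom_{\C}(X_2,X_3)$ makes $X_2\oplus X_3$ a
module over the square-zero extension $A\oplus B$, acting by triangular
matrices. In the same way, we look for an intertwining operator among the
vertex operators of a module over a square-zero extension of $V$.
The extension $V\oplus W$ will not do, because its modules always have the
$L(-1)$-derivative property. We therefore adjoin a variable $T$ and take
\begin{align*}
E=V\oplus W[T],\quad\mbox{with translation operator $L(-1)+T$ on $W[T]$.}
\end{align*}
The derivative property for $E$ then only prescribes the vertex operators
of the elements $wT^{k}$, $k\geq1$, and puts no condition on those of $W$.
It remains to produce one $E$-module with a given top level. This is done
by Lie algebra induction, with no correlation functions in several
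variables and no regular representation.

For a left $A(V)$-module $U$, let $S(U)$ be the generalized Verma module
with top level $U$. Its graded dual $S(U)'$ has top level
$U^{*}=\Hom_{\C}(U,\C)$. We write $I_{\Z}$ for spaces of $\Z$-graded
intertwining operators, and $o^{\Phi}$ for the part of $\Phi$ that acts
between top levels.

\begin{mainthm}
Let $W$ be an $\N$-graded weak $V$-module and let $\Omega$ and $U$ be
arbitrary left $A(V)$-modules. Then $\Phi\mapsto o^{\Phi}$ is a linear
isomorphism
\begin{align*}
I_{\Z}\binom{S(U)'}{W\ S(\Omega)}\rightarrow
\Hom_{A(V)}(A(W)\otimes_{A(V)}\Omega,U^{*}).
\end{align*}
\end{mainthm}

The main theorem of \cite{T} is the case $W=W_1$, $\Omega=\Omega_{(2)}$,
$U=\Omega_{(3)}^{*}$. There the top level $\Omega_{(3)}^{**}$ is written
as $\Omega_{(3)}$; Remark \ref{remark:dual} explains what this means when
$\Omega_{(3)}$ is infinite-dimensional.

As far as we know, the reduction to $V\oplus W[T]$ is new. The other
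ingredients are not. Square-zero extensions of vertex algebras are treated
in \cite[Section 4.8]{LL}. The existence of a module with a given top
level is Zhu's theorem \cite[Theorem 2.2.1]{Z}, and versions without a
Virasoro element appear in \cite{R} and \cite{HY2}. We do not assume it for
$E$, but prove it in full in Proposition \ref{proposition:existence}.
That proof uses the induced module of Dong, Li, and Mason \cite{DLM} and,
as in \cite{DLM} and \cite{Li1}, spreads relations from the top level by
commutators. It is shortened by handling all the relations as one space of
operators, in the manner of the annihilating fields of \cite{MP}.

Section \ref{section:preliminary} lists the standard facts that we use and
proves two small lemmas. Section \ref{section:inter} recalls $\Z$-graded
intertwining operators and proves injectivity.
Section \ref{section:top} constructs modules with a given top level, and
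Section \ref{section:main} applies this to $E$.
Section \ref{section:notation} is a table of symbols.

\section{Preliminary}\label{section:preliminary}

All vector spaces are over $\C$, and $\N=\{0,1,2,\ldots\}$.
Powers of $1+x$ are expanded in non-negative powers of $x$.
Formulas containing $\wt a$ are written for homogeneous $a$ and extended
linearly.

A {\it graded vertex algebra} is a vertex algebra $E=\oplus_{j\in\Z}E_j$
with $\1\in E_0$ and $\wt(a_nb)=\wt a+\wt b-n-1$, where $\wt a=j$ for
$a\in E_j$. It need not have a Virasoro element, and $E_j$ may be
infinite-dimensional. We put
\begin{align}
Da=a_{-2}\1,\qquad \nabla a=Da+(\wt a)a.
\end{align}
Every vertex algebra satisfies \cite[Section 3.1]{LL}
\begin{align}\label{eq:skew}
Y(Da,x)=\frac{d}{dx}Y(a,x),\qquad Y(b,x)a=e^{xD}Y(a,-x)b.
\end{align}

Let $M=\oplus_{j\in\N}M(j)$ be a graded vector space with operators $a(n)$
of degree $\wt a-n-1$ for $n\in\Z$, depending linearly on $a\in E$.
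We call $M(0)$ the {\it top level}, and write $o(a)$ for the restriction of
$a(\wt a-1)$ to it. For $l,m,n\in\Z$ put
\begin{align}\label{eq:B}
&B_{l,m,n}(a,b)=\sum_{i\geq0}\binom{m}{i}(a_{l+i}b)(m+n-i)\nonumber\\
&\quad-\sum_{i\geq0}(-1)^i\binom{l}{i}
\big(a(l+m-i)b(n+i)-(-1)^{l}b(l+n-i)a(m+i)\big).
\end{align}
The sums are finite on each vector, and this operator has degree
$\wt a+\wt b-l-m-n-2$. The space $M$ is an
{\it $\N$-graded weak $E$-module} if $\1(n)=\delta_{n,-1}$ and the
{\it Borcherds identity} $B_{l,m,n}(a,b)=0$ holds for all $a,b,l,m,n$.

Whether or not $M$ is a module, we have
\begin{align}\label{eq:top}
B_{l,\wt a,\wt b-l-2}(a,b)|_{M(0)}
=o\big(\Res_x x^{l}(1+x)^{\wt a}Y(a,x)b\big)-\delta_{l,-1}o(a)o(b)
\end{align}
for $l<0$. Indeed, for these values of $m$ and $n$ the operators $a(m+i)$
and $b(n+i)$ have degrees $-1-i$ and $l+1-i$, and operators of negative
degree kill $M(0)$.

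We shall use the following four standard constructions.

\begin{enumerate}
\item {\it The Lie algebra of modes} \cite{B}.
Let $\g(E)$ be spanned by symbols $a(n)$, linear in $a\in E$, subject to
$(Da)(n)=-na(n-1)$. It is a $\Z$-graded Lie algebra, with
$\deg a(n)=\wt a-n-1$ and
\begin{align}\label{eq:bracket}
[a(m),b(n)]=\sum_{i\geq0}\binom{m}{i}(a_ib)(m+n-i).
\end{align}
It acts on every $\N$-graded weak $E$-module, and on $E$ by
$a(n)\mapsto a_n$.

\item {\it Square-zero extensions} \cite[Section 4.8]{LL}.
Let $Q$ be a weak $V$-module with an operator $d$ such that
$[d,Y_Q(a,x)]=\frac{d}{dx}Y_Q(a,x)$ for $a\in V$. Then $V\oplus Q$ is a
vertex algebra with vacuum $\1$ and
\begin{align}\label{eq:extension}
Y(a+u,x)(b+v)=Y(a,x)b+Y_Q(a,x)v+e^{xd}Y_Q(b,-x)u
\end{align}
for $a,b\in V$ and $u,v\in Q$. In particular $D=d$ on $Q$.

\item {\it Zhu algebras and bimodules}
\cite[Section 2.1]{Z}, \cite[Section 1.5]{FZ}.
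For a weak $V$-module $W$, let $O(W)$ be the span of the elements
\begin{align}\label{eq:O}
\Res_x x^{l}(1+x)^{\wt a}Y_W(a,x)w,\qquad a\in V,\ w\in W,\ l\leq-2.
\end{align}
(Those with $l=-2$ already span it, by the proof of
\cite[Lemma 2.1.2]{Z}.) Put $A(W)=W/O(W)$ and
\begin{align}\label{eq:actions}
a*w&=\Res_x x^{-1}(1+x)^{\wt a}Y_W(a,x)w,\nonumber\\
w*a&=\Res_x x^{-1}(1+x)^{\wt a-1}Y_W(a,x)w.
\end{align}
For $W=V$ the two formulas induce the same associative product on $A(V)$,
with unit $\1$. In general they make $A(W)$ an $A(V)$-bimodule.
Taking $w=\1$ and $l=-2$ in \eqref{eq:O} shows that $\nabla V\subset O(V)$.
The top level of an $\N$-graded weak $V$-module is an $A(V)$-module
under $o$.

\item {\it Generalized Verma modules and duals}
\cite[Theorem 6.2]{DLM}, \cite[Sections 5.2 and 5.3]{FHL}.
These are needed to state the theorem.
For a left $A(V)$-module $U$, the $\N$-graded weak $V$-module $S(U)$ is
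generated by $S(U)(0)=U$. If $M$ is an $\N$-graded weak $V$-module, every
$A(V)$-homomorphism $U\rightarrow M(0)$ extends to a degree-preserving
$V$-homomorphism $S(U)\rightarrow M$. The space $M'=\oplus_{j}M(j)^{*}$ is
an $\N$-graded weak $V$-module, in which $Y_{M'}(a,x)$ is the transpose of
$Y_M(e^{xL(1)}(-x^{-2})^{L(0)}a,x^{-1})$, and the canonical map
$M\rightarrow M''$ is a $V$-homomorphism. Accordingly $A(V)$ acts on
$M(0)^{*}$, and on any $U^{*}$, through its anti-involution
$e^{L(1)}(-1)^{L(0)}$.
\end{enumerate}

The first lemma is the dualization that also ends the proof in \cite{T}.

\begin{lemma}\label{lemma:dual}
Let $M$ be an $\N$-graded weak $V$-module. Every $A(V)$-homomorphism
$p:M(0)\rightarrow U^{*}$ extends to a degree-preserving $V$-homomorphism
$M\rightarrow S(U)'$.
\end{lemma}
\begin{proof}
The transpose $U\rightarrow M(0)^{*}$ of $p$ is an $A(V)$-homomorphism, so
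it extends to $S(U)\rightarrow M'$. Dualizing gives
$M\rightarrow M''\rightarrow S(U)'$, which is $p$ on $M(0)$.
\end{proof}

The second lemma serves for both injectivity and surjectivity.

\begin{lemma}\label{lemma:spread}
Let $\g$ be a $\Z$-graded Lie algebra and let $M$ and $N$ be $\N$-graded
$\g$-modules, with $M$ generated by $M(0)$. Let $\F$ be the span of a
family of homogeneous linear maps $M\rightarrow N$. Suppose that
$[\g,\F]\subset\F$ and that the members of degree $0$ kill $M(0)$.
Then the span $\F M$ of their images is a graded submodule of $N$
contained in $N_{+}=\oplus_{j>0}N(j)$.
\end{lemma}
\begin{proof}
For $g\in\g$, $f\in\F$, and $v\in M$ we have $gfv=fgv+[g,f]v$.
Hence the graded subspace $\F M$ is a submodule, and
$\{v\in M\mid\F v\subset N_{+}\}$ is stable under $\g_{>0}$.
The latter space contains $M(0)$ by hypothesis. It is all of $M$, since
$M=\env(\g_{>0})M(0)$ by the Poincar\'e--Birkhoff--Witt theorem.
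\end{proof}

\section{$\Z$-graded intertwining operators}\label{section:inter}

Let $W$, $M_2$, and $M_3$ be $\N$-graded weak $V$-modules. We denote the
modes of $a\in V$ on $W$ by $a_n$, and put $\wt w=j$ for $w\in W(j)$.
This number need not be an eigenvalue of $L(0)$.

\begin{definition}[\cite{T}]\label{definition:inter}
A {\it $\Z$-graded intertwining operator}
$\Phi(w,x)=\sum_{n\in\Z}w(n)x^{-n-1}$ of type $\binom{M_3}{W\ M_2}$
consists of linear maps $w(n):M_2\rightarrow M_3$ of degree $\wt w-n-1$,
depending linearly on $w\in W$, such that
\begin{align}\label{eq:inter}
B_{l,m,n}(a,w)=0\qquad(a\in V,\ w\in W,\ l,m,n\in\Z).
\end{align}
Here, in \eqref{eq:B}, a mode of $a$ acts on $M_3$ or on $M_2$ according as
it stands to the left or to the right of the mode of $w$.
These operators form a vector space $I_{\Z}\binom{M_3}{W\ M_2}$.
\end{definition}

In \cite[Section 3]{T} the Borcherds identity \eqref{eq:inter} is also
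given in its usual equivalent form, as three expansions of one series.

Let $o^{\Phi}(w):M_2(0)\rightarrow M_3(0)$ be the restriction of
$w(\wt w-1)$. The computation \eqref{eq:top} applies with $b=w$. It shows
that $o^{\Phi}$ kills $O(W)$ and that $o^{\Phi}(a*w)=o(a)o^{\Phi}(w)$.
Likewise, $B_{-1,\wt a-1,\wt w}(a,w)=0$ reads
$o^{\Phi}(w*a)=o^{\Phi}(w)o(a)$ on $M_2(0)$. Thus we may regard $o^{\Phi}$
as an element of $\Hom_{A(V)}(A(W)\otimes_{A(V)}M_2(0),M_3(0))$.

\begin{lemma}[cf.\ {\cite[Proposition 2.10]{Li1}}]\label{lemma:injective}
If $\Phi\in I_{\Z}\binom{S(U)'}{W\ S(\Omega)}$ and $o^{\Phi}=0$, then
$\Phi=0$.
\end{lemma}
\begin{proof}
Let $\F$ be the span of the maps $w(n)$. The case $l=0$ of
\eqref{eq:inter} gives $[\g(V),\F]\subset\F$. By Lemma \ref{lemma:spread},
$K=\F S(\Omega)$ is a graded submodule of $S(U)'$ with $K(0)=0$.
The homomorphism $S(U)\rightarrow S(U)''\rightarrow K'$ therefore kills
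$U$, and hence all of $S(U)$. So every element of $K$ vanishes on $S(U)$,
that is, $K=0$.
\end{proof}

\section{Modules with a given top level}\label{section:top}

In this section $E$ is a graded vertex algebra, $X$ is a vector space, and
$\rho:E\rightarrow\End X$ is a linear map with
\begin{align}\label{eq:rho}
\rho(\1)=1,\qquad \rho(\nabla E)=0.
\end{align}
For $a,b\in E$ we put
\begin{align}
P(a,b;x)=(1+x)^{\wt a}\rho(Y(a,x)b)\in(\End X)\db{x}.
\end{align}

\begin{definition}
A pair $(a,b)$ of elements of $E$ is {\it compatible} if $P(a,b;x)$ is a
polynomial in $x^{-1}$ and
\begin{align}
P(a,b;\infty)=\rho(a)\rho(b),\qquad P(a,b;-1)=\rho(b)\rho(a).
\end{align}
\end{definition}

This condition is linear in each of $a$ and $b$. For a polynomial $P$ in
$x^{-1}$, the two values are
\begin{align}\label{eq:values}
P(\infty)=\Res_x\frac{P(x)}{x},\qquad P(-1)=\Res_x\frac{P(x)}{x(1+x)},
\end{align}
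as one checks on $P=x^{-k}$.

\begin{lemma}\label{lemma:compatible}
If $(a,b)$ is compatible, then so are $(\nabla a,b)$ and $(b,a)$.
\end{lemma}
\begin{proof}
We claim that for all $a,b\in E$,
\begin{align}\label{eq:P}
P(\nabla a,b;x)=(1+x)\frac{d}{dx}P(a,b;x),\qquad
P(b,a;x)=P\Big(a,b;\frac{-x}{1+x}\Big).
\end{align}
We may take $a$ and $b$ homogeneous. The first identity is immediate from
\eqref{eq:skew}. The second is the computation of \cite[Lemma 2.1.3]{Z}:
iterating $\rho(Dc)=-(\wt c)\rho(c)$ gives
$\rho(e^{xD}c)=(1+x)^{-\wt c}\rho(c)$, so by \eqref{eq:skew}
\begin{align*}
P(b,a;x)&=(1+x)^{\wt b}\sum_{n}\rho(e^{xD}a_nb)(-x)^{-n-1}\\
&=(1+x)^{-\wt a}\sum_{n}\rho(a_nb)\Big(\frac{-x}{1+x}\Big)^{-n-1}
=P\Big(a,b;\frac{-x}{1+x}\Big).
\end{align*}

Now $(1+x)\frac{d}{dx}$ sends a polynomial in $x^{-1}$ to one that vanishes
at $\infty$ and at $-1$. Since $\rho(\nabla a)=0$, the pair $(\nabla a,b)$
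is compatible. The substitution in \eqref{eq:P} is
$x^{-1}\mapsto-1-x^{-1}$. It preserves polynomials in $x^{-1}$ and
exchanges $\infty$ and $-1$, so $(b,a)$ is compatible.
\end{proof}

The next result is Zhu's existence theorem, in the form that we need.

\begin{proposition}\label{proposition:existence}
If all pairs are compatible, then there is an $\N$-graded weak $E$-module
$M$ with $M(0)=X$ and $o(a)=\rho(a)$ for all $a\in E$.
\end{proposition}
\begin{proof}
Put $\g=\g(E)$. By the defining relations, $a\mapsto a(\wt a-1)$
identifies $E/\nabla E$ with $\g_0$, and the bracket \eqref{eq:bracket}
becomes $[a,b]=\Res_x(1+x)^{\wt a-1}Y(a,x)b$. By \eqref{eq:values},
\begin{align*}
\rho([a,b])=\Res_x\frac{P(a,b;x)}{1+x}
=P(a,b;\infty)-P(a,b;-1)=[\rho(a),\rho(b)].
\end{align*}
So $X$ is a $\g_0$-module. Let $\g_{<0}$ act on it by zero, and form the
$\N$-graded $\g$-module
\begin{align}
N=\env(\g)\otimes_{\env(\g_{\leq0})}X=\env(\g_{>0})\otimes X,
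\qquad N(0)=X.
\end{align}
Since $D\1=0$, we have $\1(n)=0$ for $n\neq-1$. The element $\1(-1)$ is
central and acts as $1$ on $X$, hence on $N$.

Let $\F\subset\End N$ be the span of the operators $B_{l,m,n}(a,b)$ with
$a,b$ homogeneous. It is enough to verify the two hypotheses of
Lemma \ref{lemma:spread}, for then $M=N/\F N$ has top level $X$ and
satisfies the Borcherds identity.

{\it The operators of degree $0$ kill $X$.}
Fix $a$ and $b$, and let $\beta_{l,m}$ be the restriction of
$B_{l,m,n}(a,b)$ to $X$, where $n=\wt a+\wt b-l-m-2$.
Pascal's rule applied to \eqref{eq:B} gives the familiar recursion
$B_{l+1,m,n}=B_{l,m+1,n}-B_{l,m,n+1}$ (cf.\ \cite{MN}), so that
\begin{align}\label{eq:pascal}
\beta_{l+1,m}=\beta_{l,m+1}-\beta_{l,m}.
\end{align}
We have $\beta_{0,m}=0$ by \eqref{eq:bracket}, and hence $\beta_{l,m}=0$
for all $l\geq0$. For $l<0$ we use descending induction.
If $\beta_{l+1,m}=0$ for all $m$, then $\beta_{l,m}$ is independent of $m$
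by \eqref{eq:pascal}. Thus \eqref{eq:top} and compatibility give
\begin{align*}
\beta_{l,m}=\beta_{l,\wt a}
=\Res_x x^{l}P(a,b;x)-\delta_{l,-1}\rho(a)\rho(b)=0.
\end{align*}

{\it The space $\F$ is stable under $\g$.}
For $c\in E$ and $k\in\Z$ we claim that
\begin{align}\label{eq:stable}
&[c(k),B_{l,m,n}(a,b)]\nonumber\\
&\quad=\sum_{j\geq0}\binom{k}{j}
\big(B_{l,m,n+k-j}(a,c_jb)+B_{l,m+k-j,n}(c_ja,b)\big).
\end{align}
We check this separately for the two sums in \eqref{eq:B}.
For the second sum it is \eqref{eq:bracket} and the Leibniz rule.
The commutator of $c(k)$ with the first sum is
\begin{align*}
\sum_{i,r\geq0}\binom{m}{i}\binom{k}{r}(c_ra_{l+i}b)(k+m+n-i-r),
\end{align*}
and in $E$ we have
\begin{align*}
c_ra_{l+i}b=a_{l+i}c_rb+\sum_{j\geq0}\binom{r}{j}(c_ja)_{l+i+r-j}b.
\end{align*}
The terms $a_{l+i}c_rb$ give the first sum of
$\binom{k}{r}B_{l,m,n+k-r}(a,c_rb)$ for each $r$. In the other terms put
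$s=i+r-j$. The coefficient of $((c_ja)_{l+s}b)(k+m+n-j-s)$ is then
\begin{align*}
\sum_{i+r=s+j}\binom{m}{i}\binom{k}{r}\binom{r}{j}
=\binom{k}{j}\sum_{i=0}^{s}\binom{m}{i}\binom{k-j}{s-i}
=\binom{k}{j}\binom{m+k-j}{s}.
\end{align*}
So these terms give the first sum of $\binom{k}{j}B_{l,m+k-j,n}(c_ja,b)$
for each $j$. This proves \eqref{eq:stable}.
\end{proof}

\section{The main theorem}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $W$ be an $\N$-graded weak $V$-module and let $\Omega$ and $U$ be
arbitrary left $A(V)$-modules. Then $\Phi\mapsto o^{\Phi}$ is a linear
isomorphism
\begin{align}\label{eq:main}
I_{\Z}\binom{S(U)'}{W\ S(\Omega)}\rightarrow
\Hom_{A(V)}(A(W)\otimes_{A(V)}\Omega,U^{*}).
\end{align}
\end{theorem}
\begin{proof}
Injectivity is Lemma \ref{lemma:injective}. Let $\varphi$ be an element of
the right-hand side.

Let $V$ act $\C[T]$-linearly on $W[T]=W\otimes\C[T]$, and put
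\begin{align}
d=L(-1)+T,\qquad \wt(wT^{k})=\wt w+k.
\end{align}
Since $T$ commutes with the action of $V$, we have
$[d,Y_{W[T]}(a,x)]=\frac{d}{dx}Y_{W[T]}(a,x)$. Moreover $d$ raises $\wt$ by
one. Hence \eqref{eq:extension} makes $E=V\oplus W[T]$ a graded vertex
algebra. For $w\in W$, the element $\nabla^{k}w$ is $wT^{k}$ plus terms of
lower degree in $T$, and therefore
\begin{align}\label{eq:free}
W[T]=\bigoplus_{k\geq0}\nabla^{k}W.
\end{align}

Put $X=\Omega\oplus U^{*}$ and define $\rho:E\rightarrow\End X$ by
\begin{align}
\rho(a)(v,\xi)=(av,a\xi),\qquad
\rho(w)(v,\xi)=(0,\varphi(w\otimes v)),\qquad
\rho(\nabla^{k}w)=0
\end{align}
for $a\in V$, $w\in W$, and $k\geq1$. As $\nabla V\subset O(V)$, this map
satisfies \eqref{eq:rho}. We check that all pairs are compatible.
\begin{enumerate}
\item Let $a\in V$, and let $b$ lie in $V$ or in $W$. Since $X$ is an
$A(V)$-module and $\varphi$ is a homomorphism, $\rho$ kills $O(V)$ and
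$O(W)$, and $\rho(a*b)=\rho(a)\rho(b)$ and $\rho(b*a)=\rho(b)\rho(a)$.
By \eqref{eq:O}, \eqref{eq:actions}, and \eqref{eq:values}, this says that
$(a,b)$ is compatible.
\item Let $a\in V$ and $w\in W$. Starting from $(a,w)$,
Lemma \ref{lemma:compatible} shows in turn that $(w,a)$, $(\nabla^{k}w,a)$,
and $(a,\nabla^{k}w)$ are compatible. By \eqref{eq:free}, this covers
$W[T]\times V$ and $V\times W[T]$.
\item If $a,b\in W[T]$, then $Y(a,x)b=0$ and
$\rho(a)\rho(b)=\rho(b)\rho(a)=0$.
\end{enumerate}

Proposition \ref{proposition:existence} now gives an $\N$-graded weak
$E$-module $M$ with $M(0)=\Omega\oplus U^{*}$ and $o=\rho$. Regard $M$ as a
$V$-module. By the universal property of $S(\Omega)$ and
Lemma \ref{lemma:dual}, the inclusion $\Omega\rightarrow M(0)$ and the
projection $M(0)\rightarrow U^{*}$ extend to degree-preserving
$V$-homomorphisms $\iota:S(\Omega)\rightarrow M$ and
$\pi:M\rightarrow S(U)'$. Set
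\begin{align}
\Phi(w,x)=\pi\circ Y_M(w,x)\circ\iota,\qquad w\in W\subset E.
\end{align}
Its coefficients have the required degrees, and composing the Borcherds
identity of $M$ for $a\in V$ and $w\in W$ with $\pi$ and $\iota$ gives
\eqref{eq:inter}. So $\Phi$ is a $\Z$-graded intertwining operator.
Finally, $o^{\Phi}(w)v=\pi(\rho(w)(v,0))=\varphi(w\otimes v)$ for
$v\in\Omega$.
\end{proof}

We also recover the corollary drawn in \cite{T}.

\begin{corollary}
Let $W$, $M_2$, and $M_3$ be $\N$-graded weak $V$-modules. Suppose that
every $M_3(j)$ is finite-dimensional and that $M_2$ and $M_3'$ are
generalized Verma modules. Then $\Phi\mapsto o^{\Phi}$ is a linear
isomorphism
\begin{align}
I_{\Z}\binom{M_3}{W\ M_2}\rightarrow
\Hom_{A(V)}(A(W)\otimes_{A(V)}M_2(0),M_3(0)).
\end{align}
\end{corollary}
\begin{proof}
Take $\Omega=M_2(0)$ and $U=M_3(0)^{*}$. Then $S(\Omega)\cong M_2$ and
$S(U)'\cong M_3''\cong M_3$.
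\end{proof}

\begin{remark}\label{remark:dual}
Let $U=\Omega_{(3)}^{*}$ for a left $A(V)$-module $\Omega_{(3)}$.
If $\Omega_{(3)}$ is finite-dimensional, then \eqref{eq:main} is exactly
the isomorphism stated in \cite{T}. For any $\Omega_{(3)}$,
Theorem \ref{theorem:main} shows that each homomorphism
$A(W)\otimes_{A(V)}\Omega\rightarrow\Omega_{(3)}\subset\Omega_{(3)}^{**}$
equals $o^{\Phi}$ for exactly one $\Phi$. So the map printed in \cite{T}
is an isomorphism whenever it is defined, that is, whenever every
$o^{\Phi}$ takes its values in $\Omega_{(3)}$. In general the double dual
cannot be omitted. For $W=V$ (with its grading shifted into $\N$) and
$\Omega=A(V)$, the left-hand side of \eqref{eq:main} is isomorphic to
$\Omega_{(3)}^{**}$, whereas
$\Hom_{A(V)}(A(V),\Omega_{(3)})\cong\Omega_{(3)}$.
\end{remark}

\section{Notation}\label{section:notation}

\begin{tabular}{ll}
$D$, $\nabla$ & $Da=a_{-2}\1$ and $\nabla a=Da+(\wt a)a$.\\
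$B_{l,m,n}(a,b)$ & the two sides of the Borcherds identity subtracted,
\eqref{eq:B}.\\
$\g(E)$ & the Lie algebra of modes of $E$, \eqref{eq:bracket}.\\
$\env(\g)$ & the universal enveloping algebra of $\g$.\\
$A(W)$ & $W/O(W)$, \eqref{eq:O} and \eqref{eq:actions}.\\
$S(U)$ & the generalized Verma module with top level $U$.\\
$U^{*}$, $M'$ & the full dual and the graded dual.\\
$I_{\Z}\binom{M_3}{W\ M_2}$ & Definition \ref{definition:inter}.\\
$o(a)$, $o^{\Phi}(w)$ & modes of degree $0$, restricted to the top level.\\
$P(a,b;x)$ & $(1+x)^{\wt a}\rho(Y(a,x)b)$.
\end{tabular}

\end{document}
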